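\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\widetilde{B}}
\newcommand{\R}{\widetilde{R}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Path times in queueing networks with a single shared server}
\author{Claude}
\date{Autonomous unpublished manuscript}

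\begin{document}
\maketitle

\begin{abstract}
We consider a network of gated and exhaustive queues that one server attends in cyclic order. For Poisson arrivals and Markovian routing, Boon, Van der Mei and Winands found the Laplace-Stieltjes transform of a single waiting time. We obtain the joint transform of all waiting times and service times along a customer's route, and hence the exact distribution of his path time, at every stable load. For Markovian routing the result is a finite formula. We then allow the route and the service times of a customer to have any joint distribution with finite means, and obtain a series of Pollaczek-Khinchine type. Finally, for renewal arrivals and general routes, we determine the joint heavy-traffic limit under second-moment conditions. This proves the heavy-traffic conjectures of the same authors on workloads, cycle times and path times, and extends them beyond Markovian routing.

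\bigskip\noindent\textbf{Keywords:} shared server, polling, customer routing, path times, heavy traffic

\bigskip\noindent\textbf{Mathematics Subject Classification:} 60K25, 90B22
\end{abstract}

\section{Introduction}

This paper concerns the delays that one customer accumulates in a network whose queues share a server. The server goes round the queues in a fixed order, needs switch-over times to move between them, and gives each queue gated or exhaustive service. A customer may need several services, at different queues or at the same one. His \emph{path time} is the time from entering the network until leaving it. In a production system with rework, for instance, it is the lead time of an order. The successive waiting times of a customer are dependent, so their marginal distributions do not determine the distribution of the path time.

For Poisson arrivals and Markovian routing, Sidi, Levy and Fuhrmann \cite{SLF} obtained queue-length distributions and mean delays. Hirayama \cite{Hir} computed mean path times with several customer classes per queue. The work closest to ours is that of Boon, Van der Mei and Winands \cite[Theorems 3.6 and 4.1]{BMW13}, who found the Laplace-Stieltjes transform (LST) of one waiting time at one queue, and proposed class-specific routes as a topic for further research. Sojourn-time distributions are known in special cases, such as single queues with feedback \cite{BBG,CKC,Tak} and symmetric polling systems with feedback \cite{TTH}. We know of no exact result for the path-time distribution in the general network. In \cite{BMW17}, Boon et al.\ single out this distribution as the main challenge and conjecture its heavy-traffic limit for renewal arrivals. They assume the averaging principle of Coffman et al.\ \cite{CPR95,CPR98}, adapt a conjecture of Olsen and Van der Mei \cite{OM}, and prove the queue-length limit for Poisson arrivals. Rigorous heavy-traffic results without routing include \cite{CPR95,CPR98,Jen,Mei,MW}.

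Our main contribution is to strengthen the theorems of \cite{BMW13} in three steps. Theorem \ref{thm:markov} replaces one waiting time by the joint distribution of all waiting and service times along a route, using the same queue-length generating functions as \cite{BMW13}. Theorem \ref{thm:general} removes the assumption of Markovian routing. It covers fixed routes, class-dependent service times, and service times that depend on each other or on the later route. Theorem \ref{thm:HT} also removes the Poisson assumption, in heavy traffic. Together with Proposition \ref{prop:gamma} it proves the limits for workloads, cycle times and path times conjectured in \cite[Section 3]{BMW17}.

All three results use the fact that, within a visit, services occur in the same order as the events that caused them. We combine this with several known ideas. The branching description of polling systems is due to Resing \cite{Res}, and charging every customer in advance for the future work that he causes is the method of \cite{BMW13}. Ancestral lines appear in Fuhrmann and Cooper \cite{FC}, general branching processes were applied to sojourn times by Grishechkin \cite{Gri}, and size-biasing along a line of descent is the spine method, see \cite{LPP}. In heavy traffic we correct the workload by residual interarrival times, as in \cite{BDM}, to obtain an asymptotic form of the work decomposition of \cite{BG}.

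Section \ref{sec:model} describes the model. Section \ref{sec:poisson} contains the exact results and Section \ref{sec:renewal} the heavy-traffic limit. Section \ref{sec:examples} gives examples, and Section \ref{sec:discussion} closes with a discussion.

\section{Model description and notation}\label{sec:model}

The server visits $Q_1,\dots,Q_N$ cyclically, and queue indices are taken modulo $N$. Each queue is served first-come-first-served (FCFS). At a \emph{gated} queue a visit serves the customers present when it begins; at an \emph{exhaustive} queue it lasts until the queue is empty. The switch-over time $R_i$ after a visit to $Q_i$ has finite mean $r_i$, and $r=\sum_ir_i>0$. The server keeps moving when the network is empty. We write $\widetilde X$ for the LST of $X$, and
\[
\Delta\widetilde X(x,y)=\E\int_0^X\ee^{-xt-y(X-t)}\dd t,
\]
which equals $(\widetilde X(x)-\widetilde X(y))/(y-x)$ for $x\ne y$.

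Each external customer brings an \emph{itinerary}, consisting of a route $(J_1,\dots,J_K)$ and service times $S_1,\dots,S_K\geq0$. His $m$th service takes place at $Q_{J_m}$ and lasts $S_m$, after which he immediately joins the back of his next queue. Put $S=\sum_mS_m$. The distribution of an itinerary is arbitrary, subject to $\E[K]<\infty$ and $\E[S]<\infty$. An event that specifies $J_m$ is understood to include $K\geq m$. Itineraries, switch-over times and the arrival process are mutually independent. Until Section \ref{sec:renewal} the itineraries are identically distributed, arrivals are Poisson with rate $\lambda$, and $\rho=\lambda\E[S]<1$.

The model of \cite{BMW13} is the case of \emph{Markovian routing}. There a route starts at $Q_i$ with probability $\lambda_i/\lambda$, continues from $Q_i$ to $Q_j$ with probability $p_{i,j}$, and ends after $Q_i$ with probability $p_{i,0}$. Given the route, service times are independent, and those at $Q_i$ are distributed as $B_i$, with mean $b_i$. The total arrival rate at $Q_i$ is $\gamma_i>0$.

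\paragraph{Periods and pieces.}
We number the \emph{periods} by $\frac12\Z$. An integer $v$ denotes a visit to $Q_v$, and $v+\frac12$ the subsequent switch-over. A customer who enters $Q_j$ in period $u$ is served in visit
\[
\nu_j(u)=\begin{cases}\min\{v\in j+N\Z:v>u\}&\text{if $Q_j$ is gated},\\
\min\{v\in j+N\Z:v\geq u\}&\text{if $Q_j$ is exhaustive}.\end{cases}
\]
A \emph{piece} is a single service or switch-over, and occupies a time interval $(t,t']$. A rerouting counts as the last event of the service just completed. Simultaneous external arrivals are taken in a fixed order. The \emph{parent} of a service is the piece during which its customer entered the queue.

\paragraph{Path times.}
The network starts empty at the beginning of visit 1. Fix a route $\q=(q_1,\dots,q_M)$ of positive probability, and let $W_m$ be the waiting time before the $m$th service of a customer with this route. By \emph{steady state} we mean the almost sure limit of the empirical distribution over successive such customers. We seek the steady-state transform
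\[
\Psi_\q(\bom,\bxi)=\E\Big[\exp\Big(-\sum_{m=1}^M(\omega_mW_m+\xi_mS_m)\Big)\,\Big|\,\text{route }\q\Big],\qquad\bom,\bxi\in[0,\infty)^M.
\]
Taking all $2M$ arguments equal gives the LST of the path time. The joint LST of $S_1,\dots,S_M$ given the route $\q$ is denoted by $\widetilde S_\q$.

\section{Poisson arrivals}\label{sec:poisson}

We first construct the steady state, and then determine which services fall in which waiting time of a tagged customer. The two exact formulas follow in Sections \ref{sec:markov} and \ref{sec:general}.

\subsection{The stationary network}

By the strong Markov property, we may let each piece carry its own independent Poisson process of arrivals. The \emph{family} of a switch-over consists of all services descending from it. Its customers form a Galton-Watson process with mean offspring $\rho$. The family of $R_i$ therefore has on average $\lambda r_i/(1-\rho)$ customers, and a finite mean number of services.

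A family determines by itself the visits in which its services occur. The order within a visit is found by comparing parents, then their parents, and so on. Attaching independent families to all $u\in\Z+\frac12$ thus defines a network that is stationary and ergodic under shifts by one cycle, with a finite mean number of services per cycle. The period number of a service exceeds that of its parent by at most $N$. Hence, by the Borel-Cantelli lemma, only finitely many families with $u<1$ reach visit 1 or beyond. Deleting all families with $u<1$ gives the network started empty, which consequently agrees with the stationary one from some cycle onwards.

The ergodic theorem now shows that the steady state exists. For a bounded function $f$ of a customer's itinerary and waiting times, the steady-state mean is
\begin{equation}\label{eq:palm}
\frac{1-\rho}{\lambda r}\sum_{i=1}^N\E\Big[\sum_{\text{customers in the family of }i+\frac12}f\Big].
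\end{equation}
Here we have counted customers by family instead of by cycle of arrival. This misplaces only $o(n)$ customers in $n$ cycles, because families have finite mean size.

\subsection{Cuts and slots}

A \emph{trail} is a sequence of events, called \emph{cuts} and numbered $0,\dots,L$, with the following property. For $\ell\geq1$, cut $\ell-1$ is the entry of a customer into a queue, and cut $\ell$ lies in, or at the end of, the service that he then receives. Let $u_\ell$ be the period of cut $\ell$. If this cut is at $Q_j$, then $u_\ell=\nu_j(u_{\ell-1})$.

The \emph{slot} $s=(u,h)$ is the part of period $u$ that is preceded by exactly $h$ cuts. The slots on either side of cut $\ell$ are $s_\ell^-=(u_\ell,\ell)$ and $s_\ell^+=(u_\ell,\ell+1)$. A period $u$ without cuts is a single slot, which we also denote by $u$. Define
\begin{equation}\label{eq:phi}
\phi_j(u,h)=\big(v,\ \#\{\ell:u_\ell<v\}+\#\{\ell\leq h:u_\ell=v\}\big),\qquad v=\nu_j(u).
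\end{equation}
The set of slots and the maps $\phi_j$ depend only on $u_0,\dots,u_L$.

\begin{proposition}\label{prop:fcfs}
Suppose that a customer enters $Q_j$ in slot $s$, and that this entry is not a cut. If his service begins after cut 0, or is not in period $u_0$, then it lies entirely in slot $\phi_j(s)$.
\end{proposition}
\begin{proof}
Let $s=(u,h)$. The service is in visit $v=\nu_j(u)$ and contains no cut. It follows the cuts with $u_\ell<v$ and precedes those with $u_\ell>v$. Suppose that $u_\ell=v$ and $\ell\geq1$. By FCFS, the service follows cut $\ell$ exactly when its customer entered after cut $\ell-1$, that is, when $\ell\leq h$. If $u_0=v$, the service follows cut 0 by assumption.
\end{proof}

Our trails end with a tagged customer whose route is $\q$. We write $L=n+M$, where cut $n$ is his arrival and cut $n+m$ his $m$th service completion. Give slot $(u,h)$ the weight
\[
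w(u,h)=\omega_{h-n}\quad\text{if }n<h\leq L,\qquad w(u,h)=0\quad\text{otherwise}.
\]
The total weighted length of all slots is then $\sum_m\omega_m(W_m+S_m)$. To include the work caused by arrivals in a slot, we introduce the equation
\begin{equation}\label{eq:theta}
\theta(s)=w(s)+\lambda\E\big[1-\ee^{-Y_0(s)}\big],\qquad
Y_k(s)=\sum_{m=k+1}^KS_m\,\theta\big(\phi_{J_m}\circ\dots\circ\phi_{J_{k+1}}(s)\big),
\end{equation}
where the expectation is over one generic itinerary.

\begin{proposition}\label{prop:theta}
Equation \eqref{eq:theta} has a unique bounded nonnegative solution. Place an interval of length $t$ in slot $s$, and place all services descending from its Poisson arrivals according to \eqref{eq:phi}. The weighted length $Z$ of the interval and these services satisfies $\E[\ee^{-Z}]=\ee^{-t\theta(s)}$.
\end{proposition}
\begin{proof}
The right-hand side of \eqref{eq:theta} defines a contraction of the bounded nonnegative functions, with constant $\lambda\E[S]=\rho$ in the supremum norm. Let $\theta^{(k)}$ be its $k$th iterate, starting from $\theta^{(0)}=w$. By induction and the formula for the transform of a compound Poisson sum, $\ee^{-t\theta^{(k)}(s)}$ is the required expectation when only $k$ generations of customers are counted. Let $k\to\infty$.
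\end{proof}

We have $\theta=0$ after the last cut, and $\phi_j(s)$ never precedes $s$. Hence $\theta$ can be computed backwards, one slot at a time. Each step is explicit, except that a slot in an exhaustive visit may require solving one scalar fixed-point equation. We write $\theta_\ell^\pm=\theta(s_\ell^\pm)$ and
\begin{equation}\label{eq:Xi}
\Xi=\widetilde S_\q\big(\theta_{n+1}^--\omega_1+\xi_1,\dots,\theta_{n+M}^--\omega_M+\xi_M\big)\prod_{u\in\Z+\frac12,\ u_0<u<u_L}\R_{\lfloor u\rfloor}\big(\theta(u)\big).
\end{equation}
By Proposition \ref{prop:theta}, this is the factor contributed by the tagged customer's own services and the switch-overs after period $u_0$, together with the work caused by arrivals during them. The terms $-\omega_m+\xi_m$ convert $\omega_m(W_m+S_m)$ into $\omega_mW_m+\xi_mS_m$.

\subsection{Markovian routing}\label{sec:markov}

For a slot $s$ in a visit to $Q_i$, let $\beta(s)$ be the factor $\E[\ee^{-Z}]$ contributed by one service in $s$ and all its descendants, including the later services of the same customer. Conditioning on his next queue turns \eqref{eq:theta} into
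\begin{equation}\label{eq:beta}
\begin{gathered}
\theta(s)=w(s)+\sum_{j=1}^N\lambda_j\big(1-\beta(\phi_j(s))\big),\\
\beta(s)=\B_i(\theta(s))P(s),\qquad P(s)=p_{i,0}+\sum_{j=1}^Np_{i,j}\beta(\phi_j(s)),
\end{gathered}
\end{equation}
where the first line holds for every slot. If $\phi_i(s)=s$, this is a busy-period equation for $\beta(s)$. Its root in $[0,1]$ is unique because $\lambda_ib_i+p_{i,i}<1$.

We need two known probability generating functions (PGFs). Let $G_i(\z)$ be the PGF of the queue lengths at the beginning of $R_i$. Let $H_i(\z,y)$ be the PGF of the \emph{other} customers present at a service beginning in $Q_i$. Here $y$ marks those in $Q_i$ who will be served in the current visit, and $z_j$ marks the remaining ones in $Q_j$. For exhaustive $Q_i$ we take $z_i=y$. Write $\z[y]$ for $\z$ with $z_i$ replaced by $y$, and put
\[
\Sigma(\z)=\sum_j\lambda_j(1-z_j),\quad f_i(\z)=\B_i(\Sigma(\z))\Big(p_{i,0}+\sum_jp_{i,j}z_j\Big),\quad G_i^\circ(\z)=G_{i-1}(\z)\R_{i-1}(\Sigma(\z)).
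\]
By \cite{SLF} and \cite[Sections 3.1 and 4.1]{BMW13},
\[
G_i(\z)=G_i^\circ(\z[x]),\qquad H_i(\z,y)=\frac{1-\rho}{\gamma_ir}\,\frac{G_i^\circ(\z[y])-G_i(\z)}{y-f_i(\z)},
\]
with the quotient extended by continuity. Here $x=f_i(\z)$ for gated $Q_i$, and $x=f_i(\z[x])$ for exhaustive $Q_i$. Iterating the first relation gives the usual infinite product for $G_i$, see \cite{Res}.

\begin{theorem}\label{thm:markov}
For Markovian routing and any mixture of gated and exhaustive queues,
\begin{align*}
\Psi_\q(\bom,\bxi)={}&\sum_{i=1}^N\gamma_i\Big[H_i\big(\z,\beta(s_0^+)\big)\,\Delta\B_i(\theta_0^-,\theta_0^+)\,P(s_0^+)\,\Xi\Big]_{u_0=i}\\
&+\frac{1-\rho}{r}\sum_{i=1}^N\Big[G_i(\z)\,\Delta\R_i(\theta_0^-,\theta_0^+)\,\Xi\Big]_{u_0=i+\frac12}.
\end{align*}
Each bracket is evaluated from \eqref{eq:Xi} and \eqref{eq:beta} with $n=0$, the indicated $u_0$, $u_m=\nu_{q_m}(u_{m-1})$ and $z_j=\beta(\phi_j(s_0^-))$.
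\end{theorem}
\begin{proof}
Let cut 0 be the arrival of the tagged customer. Services at $Q_i$ begin at rate $\gamma_i$, and switch-overs from $Q_i$ at rate $(1-\rho)/r$. The length of a piece is independent of the queue lengths at its beginning. Since Poisson arrivals see time averages, we may therefore weight each kind of piece by its rate, give the initial queue lengths the PGF $H_i$ or $G_i$, and integrate over the elapsed time $t$ of the piece.

Proposition \ref{prop:fcfs} applies to every service that begins after cut 0, other than those of the tagged customer. Consider a customer who was waiting in $Q_j$ when the current piece began. If he is served in the current visit, his slot is $s_0^+$, and otherwise it is $\phi_j(s_0^-)$. By the Markov property of the routes, these customers contribute independent factors $\beta(s_0^+)$ and $z_j$. Their expected product is $H_i(\z,\beta(s_0^+))$ or $G_i(\z)$. In an exhaustive visit to $Q_i$ we have $\phi_i(s_0^-)=s_0^+$, so that $z_i=y$ as required.

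If the current piece has length $X$, its two parts and their arrivals contribute the factor $\exp(-t\theta_0^--(X-t)\theta_0^+)$ by Proposition \ref{prop:theta}. Integration gives $\Delta\B_i$ or $\Delta\R_i$. A customer in service at cut 0 is rerouted in slot $s_0^+$, which gives $P(s_0^+)$. All remaining weighted length is accounted for by $\Xi$. These groups involve disjoint sets of pieces with independent arrivals, so their factors multiply.
\end{proof}

\subsection{General routes}\label{sec:general}

For general itineraries the queue lengths no longer describe the state, because the order of the different customers within each queue matters. We avoid describing the state by extending the trail backwards through the ancestors of the tagged customer until it reaches a switch-over.

A \emph{history} is an index $i\in\{1,\dots,N\}$ together with a sequence of queues $(j_1,\dots,j_n)$, where $n\geq0$. It defines the trail with $u_0=i+\frac12$ whose further cuts are at the queues $j_1,\dots,j_n,q_1,\dots,q_M$. For $0\leq k<\ell\leq n$, let $E_{k,\ell}$ be the event $(J_1,\dots,J_{\ell-k})=(j_{k+1},\dots,j_\ell)$, and put
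\begin{equation}\label{eq:g}
g_{k,\ell}=\lambda\E\bigg[\exp\Big(-\sum_{m=1}^{\ell-k-1}S_m\theta_{k+m}^--Y_{\ell-k}(s_\ell^+)\Big)\int_0^{S_{\ell-k}}\ee^{-t\theta_\ell^--(S_{\ell-k}-t)\theta_\ell^+}\dd t;\ E_{k,\ell}\bigg].
\end{equation}
Finally, define
\begin{equation}\label{eq:Lambda}
\Lambda_0=\Delta\R_i(\theta_0^-,\theta_0^+),\qquad\Lambda_\ell=\sum_{k=0}^{\ell-1}\Lambda_k\,g_{k,\ell},\quad\ell=1,\dots,n.
\end{equation}

\begin{theorem}\label{thm:general}
For any itinerary distribution with $\E[K]<\infty$ and $\rho<1$, and any mixture of gated and exhaustive queues,
\begin{equation}\label{eq:main}
\Psi_\q(\bom,\bxi)=\frac{1-\rho}{r}\sum_{i=1}^N\sum_{n=0}^\infty\ \sum_{j_1,\dots,j_n}\Lambda_n\,\Xi\prod_{u\in\Z+\frac12,\ u<u_0}\R_{\lfloor u\rfloor}\big(\theta(u)\big),
\end{equation}
where each term is evaluated for the trail of its history.
\end{theorem}
\begin{proof}
Split the sum in \eqref{eq:palm} according to the number $a\geq0$ of ancestors of the tagged customer. The first ancestor arrives during switch-over $i+\frac12$, each further one during a service of the previous one, and the tagged customer during a service of the last one. For $a=0$ he arrives during the switch-over itself.

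Mecke's formula \cite[Theorem 4.1]{LP} states that
\[
\E\sum_{x\in\Pi}f(x,\Pi)=\int\E[f(x,\Pi\cup\{x\})]\,\mu(\mathrm{d}x)
\]
for a Poisson process $\Pi$ with intensity measure $\mu$ and $f\geq0$. Apply it to the arrivals in the switch-over, then to those in the services of the inserted customer, and so on, $a+1$ times in all. The expected sum becomes $\lambda^{a+1}$ times an expectation over $a+1$ independent itineraries, integrated over the arrival position of each inserted customer. In the resulting network every piece, including the inserted services, still carries independent Poisson arrivals. One factor $\lambda$ cancels in \eqref{eq:palm}, and we condition the last itinerary on having route $\q$.

Put a cut at each of the $a+1$ inserted arrivals, at each service completion of an ancestor that precedes the next inserted arrival, and at each service completion of the tagged customer. This is the trail of a unique history. The inserted arrivals are cuts $0=\ell_0<\dots<\ell_a=n$. Since $u_0$ is a switch-over, Proposition \ref{prop:fcfs} applies to all entries other than cuts.

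Condition on all switch-over times and on the inserted itineraries and positions. By Proposition \ref{prop:theta}, each part of a switch-over or inserted service that has length $t$ and lies in slot $s$ contributes an independent factor $\ee^{-t\theta(s)}$. Every other service descends from the Poisson arrivals in exactly one such part.

Consider the ancestor who arrives at cut $k$ and whose successor arrives at cut $\ell$. His route satisfies $E_{k,\ell}$. For $m<\ell-k$ his $m$th service lies in $s_{k+m}^-$. His next service is divided between $s_\ell^-$ and $s_\ell^+$. He is then rerouted in $s_\ell^+$, so his remaining services contribute $\exp(-Y_{\ell-k}(s_\ell^+))$. The function $\theta$ depends only on the history, so we can average over each ancestor separately, and obtain $g_{k,\ell}$. In the same way switch-over $u_0$ gives $\Lambda_0$, the earlier switch-overs give the infinite product, and the rest gives $\Xi$. Summing over $a$ and $\ell_1,\dots,\ell_{a-1}$ produces \eqref{eq:Lambda}. All rearrangements involve nonnegative terms.
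\end{proof}

\begin{remark}
The terms with $a$ ancestors sum to at most $(1-\rho)\rho^a$, which is their sum at $\bom=\bxi=\mathbf0$. If routes have length at most $K_0$, omitting the terms with $n>aK_0$ therefore changes \eqref{eq:main} by at most $\rho^{a+1}$. The product then converges geometrically as well. Indeed, a family contributes only if it reaches beyond $u_0$, and this requires at least $(u_0-u)/(NK_0)$ generations.
\end{remark}

\section{Renewal arrivals}\label{sec:renewal}

Customers now arrive in finitely many independent renewal streams, each with its own itinerary distribution. Stream $d$ has interarrival times $\hat A_d/\rho$, where $\hat A_d>0$. Put $\hat\lambda_d=1/\E[\hat A_d]$ and $\hat\lambda=\sum_d\hat\lambda_d$. For itineraries, $\E_d$ refers to stream $d$, and $\E$ to the mixture with weights $\hat\lambda_d/\hat\lambda$. We normalise $\hat\lambda\E[S]=1$, so that the load is $\rho$, and let $\eps=1-\rho$ tend to zero. Throughout this section we assume the following.
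\begin{enumerate}
\item[(i)] $N\geq2$, each queue lies on a route of positive probability, and each service time has a positive mean given the route.
\item[(ii)] $\E[\hat A_d^2]$, $\E[S^2]$ and $\E[KS]$ are finite, and
\[
\sigma^2=\sum_d\hat\lambda_d\big(\mathrm{Var}_d[S]+(\hat\lambda_d\E_d[S])^2\,\mathrm{Var}[\hat A_d]\big)>0.
\]
\end{enumerate}
For Markovian routing the moment conditions just say that interarrival and service times have finite variances.

Let $\hat\rho_j=\hat\lambda\sum_m\E[S_m;J_m=j]\in(0,1)$. Let $S(u,v)$ be the amount of service received in visit $v$ by a customer arriving in period $u$. It is a function of his itinerary alone. Put $a(u,v)=\hat\lambda\E[S(u,v)]$. In this section, sums over $u$ and $v$ run over integers.

For a fixed route, the map from the visit of arrival to the visit of the $m$th service commutes with shifts by $N$. Hence
\begin{equation}\label{eq:residue}
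\text{each visit to $Q_{J_m}$ is the image of exactly one $u$ in each residue class modulo $N$.}
\end{equation}
This gives the second of the identities
\begin{equation}\label{eq:sums}
\sum_va(u,v)=1,\qquad\sum_u\hat\rho_u\,a(u,v)=\hat\rho_v.
\end{equation}
The workload of the fluid model with cycle length one is
\[
\delta=\sum_{u\leq0}\sum_{v\geq1}\hat\rho_u\,a(u,v).
\]
A customer leaves at most $K$ cycles after his cycle of arrival, so $\delta\leq\hat\lambda\E[KS]<\infty$.

\begin{lemma}\label{lem:connected}
The graph on $\Z$ that links $u$ and $v$ when $a(u,v)>0$ is connected. In particular, $\delta>0$.
\end{lemma}
\begin{proof}
Let $Q_j$ be the first queue of some route, and let $v$ be a visit to it. If $Q_j$ is gated, then $v-N,\dots,v-1$ are all linked to $v$, which suffices. If it is exhaustive, the block $\{v-N+1,\dots,v\}$ is connected. Take a route containing another queue. A customer with this route who arrives during $v$ has his first service outside $Q_j$ in one of the visits $v+1,\dots,v+N-1$. This links consecutive blocks.
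\end{proof}

\subsection{Visit times and workloads}

Cycle $c$ consists of the periods $(c-1)N+1,\dots,cN+\frac12$ and ends at time $t_c$. Its scaled length is $\Gamma_c=\eps(t_c-t_{c-1})$. Let $T_c(u)$ be $\eps$ times the length of period $u+(c-1)N$, taken to be zero before time 0. Let $U(t)$ be the total remaining service time of the customers present, including their later services, and put $U_c=U(t_{c-1})$. For an integrable function $F\geq0$ of stream and itinerary, $A_F(I)$ denotes the sum of $F$ over the external arrivals in the time interval $I$.

\begin{lemma}\label{lem:LLN}
Almost surely $t_n/n\to r/\eps$. Moreover, for each $F$ and $\eta>0$ there is a constant $\kappa$, independent of $\rho$, with the following property. Almost surely, for all large $t$ and all disjoint intervals $I_1,\dots,I_k\subset(0,t]$,
\begin{equation}\label{eq:LLN}
\sum_{i=1}^k\big|A_F(I_i)-\rho\hat\lambda\E[F]\,|I_i|\big|\leq\eta t+\kappa k.
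\end{equation}
\end{lemma}
\begin{proof}
Since $A_S((0,t])/t\to\rho<1$, every visit ends. The switching time up to $t_n$ is $nr+o(n)$. For each $l$, the service time up to $t_n$ lies between $A_{S\one\{K\leq l\}}((0,t_{n-l}])$ and $A_S((0,t_n])$. Applying the strong law and letting $l\to\infty$ gives the first claim.

For the second it suffices to treat one stream $d$. Let $\mu$ be the signed measure $A_F$ minus $\rho\hat\lambda_d\E_d[F]$ times Lebesgue measure. Divide time into blocks $b$ that end at every $l$th arrival. The pairs $(\mu(b),|\mu|(b))$ are i.i.d.\ and integrable, with a distribution independent of $\rho$. The law of large numbers in $L^1$ gives $\E|\mu(b)|/l\to0$ as $l\to\infty$. Each $I_i$ covers at most two blocks partially. For any $x>0$, the left side of \eqref{eq:LLN} is therefore at most
\[
\sum_{b\text{ meeting }(0,t]}\Big(|\mu(b)|+|\mu|(b)\one\{|\mu|(b)>x\}\Big)+2xk.
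\]
The number of blocks is asymptotic to $\rho\hat\lambda_dt/l$. Choose $l$ large, then $x$ large, and apply the strong law.
\end{proof}

We fix a sequence of loads $\rho\uparrow1$, and always let $n\to\infty$ first. From now on a quantity is called $o(1)$ if, almost surely, $\lim_{\rho\uparrow1}\limsup_{n\to\infty}$ of its absolute value is zero. We write
\[
\av{x_c}=\frac1n\sum_{c=1}^nx_c,\qquad\text{and}\qquad x_c\approx y_c\quad\text{if}\quad\av{|x_c-y_c|}=o(1).
\]
Thus $\av{\Gamma_c}=r+o(1)$, and $T_c(u)\approx0$ for a switch-over $u$. Multiplying \eqref{eq:LLN} by $\eps/n$ gives
\begin{equation}\label{eq:approx}
\eps A_F(I_c)\approx\hat\lambda\E[F]\,\eps|I_c|
\end{equation}
whenever $I_c$ is an interval in cycle $c+c_0$, with $c_0$ fixed. These intervals may depend on the whole sample path.

\begin{proposition}\label{prop:linear}
We have
\[
T_c(v)\approx\sum_ua(u,v)T_c(u),\qquad\eps U_c\approx\sum_{u\leq0}\sum_{v\geq1}a(u,v)T_c(u),\qquad\eps\sup_{t_{c-1}\leq t\leq t_c}|U(t)-U_c|\approx0.
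\]
In particular, $\av{\eps U_c}$ is at most a constant plus $o(1)$.
\end{proposition}
\begin{proof}
Split the work in the first two relations according to the period $u$ in which its customer arrived. Each fixed $u$ is handled by \eqref{eq:approx}, with $F=S(u,v)$ or $F=\sum_{v\geq1}S(u,v)$. Customers who arrived more than $l$ cycles earlier have $K>l$. Summed over $c$, such a customer contributes at most $S$ to the visit lengths and at most $KS$ to the $U_c$. Their contributions to the averages are thus asymptotically at most $r\hat\lambda\E[S;K>l]$ and $r\hat\lambda\E[KS;K>l]$, which vanish as $l\to\infty$. The tails of the right-hand sides vanish as well, by \eqref{eq:sums} and $\delta<\infty$.

For the last relation, $U(t)-U_c$ equals $A_S((t_{c-1},t])-(t-t_{c-1})$ plus the switching time in $(t_{c-1},t]$. Apply \eqref{eq:approx} with an endpoint $t$ that attains at least half the supremum.
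\end{proof}

\subsection{Cycle-time distributions}

Let $\psi(\omega)=t_n^{-1}\int_0^{t_n}\ee^{\ii\omega\eps U(t)}\dd t$ for real $\omega$.

\begin{proposition}\label{prop:decomp}
We have
\begin{equation}\label{eq:decomp}
(1-\ii\omega\sigma^2/2)\,\psi(\omega)=\av{\ee^{\ii\omega\eps U_c}}+o(1).
\end{equation}
The integral of the absolute error over any bounded set of values of $\omega$ is also $o(1)$.
\end{proposition}
\begin{proof}
Let $\omega\neq0$, let $\tau_d(t)$ be the time until the next arrival of stream $d$, and put
\[
Z(t)=U(t)-\rho\sum_d\hat\lambda_d\E_d[S]\,\tau_d(t),\qquad g(t)=\ee^{\ii\omega\eps Z(t)}.
\]
Let $I(t)$ be the indicator that the server is switching. Between arrivals $Z'=I-\eps$. At an arrival of stream $d$, the process $Z$ jumps by a copy of $\zeta_d=S-\hat\lambda_d\E_d[S]\hat A_d$, formed from the new itinerary and the next interarrival time. This jump is independent of the past and has mean zero, and $\sum_d\hat\lambda_d\E[\zeta_d^2]=\sigma^2$. Let $\mathcal G_d$ be the sum of the values of $g$ just before the arrivals of stream $d$ in $(0,t_n]$. By the strong law for bounded martingale differences, for fixed $\rho$,
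\begin{equation}\label{eq:BAR}
\frac1{t_n}\Big(\ii\omega\eps\int_0^{t_n}(I-\eps)g\dd t+\sum_d\E\big[\ee^{\ii\omega\eps\zeta_d}-1\big]\mathcal G_d\Big)\longrightarrow0.
\end{equation}

For large $n$ the total variation of $g$ on $(0,t_n]$ is $O(\eps t_n)$. We can thus divide $(0,t_n]$ into $O(\eps t_n/\eta)$ intervals, in the interior of each of which $g$ varies by at most $\eta$. Applying \eqref{eq:LLN} to the indicator of stream $d$, and then letting $\eta\downarrow0$, gives $\mathcal G_d/t_n=\hat\lambda_dt_n^{-1}\int_0^{t_n}g\dd t+o(1)$. Also $\eps^{-2}\E[\ee^{\ii\omega\eps\zeta_d}-1]\to-\omega^2\E[\zeta_d^2]/2$. Dividing \eqref{eq:BAR} by $\ii\omega\eps^2$, we obtain
\[
\frac1{\eps t_n}\int_0^{t_n}Ig\dd t=(1-\ii\omega\sigma^2/2)\frac1{t_n}\int_0^{t_n}g\dd t+o(1).
\]

The long-run fraction of time with $\tau_d>\eta/\eps$ is $\hat\lambda_d\E[(\hat A_d-\rho\eta/\eps)^+]$. Divided by $\eps$, it tends to zero because $\E[\hat A_d^2]<\infty$. The long-run fraction of time spent switching is $\eps$. We may therefore replace $Z$ by $U$ on both sides.

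Let $R^{(c)}$ be the total switch-over time in cycle $c$. By the last relation of Proposition \ref{prop:linear} and truncation of $R^{(c)}$, the left side is $r^{-1}\av{R^{(c)}\ee^{\ii\omega\eps U_c}}+o(1)$. The variable $R^{(c)}$ is independent of $U_1,\dots,U_c$ and of the earlier switch-overs. Truncation and the martingale strong law allow us to replace it by $r$, which proves \eqref{eq:decomp}. The error is bounded for bounded $\omega$, so the last claim follows from Fubini's theorem, Fatou's lemma and bounded convergence.
\end{proof}

\begin{proposition}\label{prop:collapse}
The $\Gamma_c$ are uniformly integrable, in the sense that almost surely
\[
\lim_{x\to\infty}\limsup_{\rho\uparrow1}\limsup_{n\to\infty}\av{\Gamma_c\one\{\Gamma_c>x\}}=0.
\]
Moreover, $T_c(v)\approx\hat\rho_v\Gamma_c$ for every $v\in\Z$, and $\eps U_c\approx\delta\Gamma_c$.
\end{proposition}
\begin{proof}
By \eqref{eq:decomp} and the bound on $\av{\eps U_c}$, we have $|1-\psi(\omega)|\leq\mathrm{const}\cdot|\omega|$, up to an error whose integral over bounded sets is $o(1)$. The fraction of $(0,t_n]$ during which $\eps U>x$ is at most $\frac x2\int_{-2/x}^{2/x}|1-\psi(\omega)|\dd\omega$, by the truncation inequality for characteristic functions. It is therefore at most $\mathrm{const}/x+o(1)$.

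Fix $v\in\{1,\dots,N\}$. Let $I_c$ be the first half of visit $v+(c-1)N$, and let $F=S-S(v,v)$. Throughout the second half of that visit, $U\geq A_F(I_c)$. By \eqref{eq:approx}, $\eps A_F(I_c)\approx2\kappa T_c(v)$, where $\kappa=(1-a(v,v))/4\geq(1-\hat\rho_v)/4>0$. The cycles with $\eps A_F(I_c)<\kappa T_c(v)$ thus contribute $o(1)$ to $\av{T_c(v)}$. In any other cycle with $T_c(v)>x$, we have $\eps U>\kappa x$ during half of the visit. Hence
\[
\av{T_c(v)\one\{T_c(v)>x\}}\leq\mathrm{const}/x+o(1).
\]
Since $\Gamma_c\approx\sum_{v=1}^NT_c(v)$, uniform integrability follows.

The next step is a convexity argument of Choquet-Deny type. Put $y_c(u)=T_c(u)/\hat\rho_u$ and $\bar y_c(v)=\sum_u\hat\rho_ua(u,v)y_c(u)/\hat\rho_v$. By \eqref{eq:sums} this is a convex combination, and $\bar y_c(v)\approx y_c(v)$ by Proposition \ref{prop:linear}. We claim that
\[
\sum_{v=1}^N\sum_u\hat\rho_ua(u,v)\Big\langle\ee^{-y_c(u)}-\ee^{-\bar y_c(v)}+\ee^{-\bar y_c(v)}\big(y_c(u)-\bar y_c(v)\big)\Big\rangle=o(1).
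\]
Indeed, the linear terms sum to zero. By periodicity and \eqref{eq:sums}, each of the two exponential terms sums to $\sum_{v=1}^N\hat\rho_v\av{\ee^{-y_c(v)}}+o(1)$, so they cancel.

The expression in angle brackets is nonnegative. It is bounded away from zero when $y_c(u)$ and $\bar y_c(v)$ are bounded and differ by at least a fixed amount. With uniform integrability this gives $y_c(u)\approx y_c(v)$ whenever $a(u,v)>0$, and then for all $u,v$ by Lemma \ref{lem:connected}. Hence $y_c(v)\approx\Gamma_c$. Proposition \ref{prop:linear} now gives $\eps U_c\approx\delta\Gamma_c$.
\end{proof}

\begin{proposition}\label{prop:gamma}
Let $\Gamma$ have the Gamma distribution with shape $\alpha=2r\delta/\sigma^2$ and rate $2\delta/\sigma^2$. For continuous $f$ of at most linear growth,
\[
\av{f(\Gamma_c)}=\E[f(\Gamma)]+o(1),\qquad\av{f(\eps U_c)}=\E[f(\delta\Gamma)]+o(1).
\]
\end{proposition}
\begin{proof}
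Let $\chi(x)=\av{\ee^{\ii x\Gamma_c}}$. By Propositions \ref{prop:linear} and \ref{prop:collapse},
\[
\psi(\omega)=r^{-1}\av{\Gamma_c\ee^{\ii\omega\delta\Gamma_c}}+o(1)=\chi'(\delta\omega)/(\ii r)+o(1).
\]
Equation \eqref{eq:decomp} therefore becomes
\[
\Big(1-\frac{\ii x\sigma^2}{2\delta}\Big)\chi'(x)-\ii r\chi(x)=o(1).
\]
As before, this also holds for the integral of the absolute value over bounded sets. Multiply by $(1-\ii x\sigma^2/(2\delta))^{\alpha-1}$ and integrate from 0. We find $\chi(x)=(1-\ii x\sigma^2/(2\delta))^{-\alpha}+o(1)$, uniformly on bounded sets. L\'evy's continuity theorem and Proposition \ref{prop:collapse} finish the proof.
\end{proof}

\subsection{Path-time distributions}

It remains to locate a customer within each visit. For general routes the mixture of customers changes in the course of a visit, so we again use ancestry.

A \emph{word} is a sequence of visits $\bv=(v_0,\dots,v_l)$ with $v_k=\nu_{v_k}(v_{k-1})$. A service \emph{has word} $\bv$ if it lies in $v_l$, its parent lies in $v_{l-1}$, and so on. Given its last visit, a word is determined by its sequence of queues, and any sequence ending at the correct queue can occur. For words of equal length with the same last visit, write $\bv'\prec\bv$ if $\bv'$ is smaller at the last position where they differ.

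By FCFS, if one service precedes another in the same visit, then its parent precedes or equals the other's parent. Iterating, we see that \emph{the services with a given word are consecutive, and these runs occur in the order $\prec$.}

Choose independent random finite sequences of queues, taking the value $(j_1,\dots,j_m)$ with probability
\begin{equation}\label{eq:block}
\hat\lambda\E[S_m;(J_1,\dots,J_m)=(j_1,\dots,j_m)].
\end{equation}
These probabilities sum to one. Concatenate the sequences from right to left, and let $\pi(j_0,\dots,j_l)$ be the probability that the resulting left-infinite sequence ends in $(j_0,\dots,j_l)$. Then $\pi(j)=\hat\rho_j$. Conditioning on the rightmost sequence gives
\begin{equation}\label{eq:pi}
\begin{aligned}
\pi(j_0,\dots,j_l)={}&\sum_{m=1}^l\pi(j_0,\dots,j_{l-m})\,\hat\lambda\E[S_m;(J_1,\dots,J_m)=(j_{l-m+1},\dots,j_l)]\\
&+\sum_{m>l}\hat\lambda\E[S_m;(J_{m-l},\dots,J_m)=(j_0,\dots,j_l)].
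\end{aligned}
\end{equation}
The maximum $\mu_l$ of these probabilities tends to zero as $l\to\infty$. To see this, note that each finite sequence ends in a prescribed queue with probability at most $\max_j\hat\rho_j<1$, independently of the sequences to its right. Thus $\mu_l$ is at most $(\max_j\hat\rho_j)^k$ plus the probability that $k$ sequences have total length greater than $l$.

For a word, $\pi(\bv)$ refers to its sequence of queues. Let $T_c(\bv)$ be $\eps$ times the total length of the services whose word is $\bv$ shifted by $(c-1)N$.

\begin{proposition}\label{prop:words}
For every word, $T_c(\bv)\approx\pi(\bv)\Gamma_c$.
\end{proposition}
\begin{proof}
We use induction on $l$, the case $l=0$ being Proposition \ref{prop:collapse}. Suppose that a service with word $\bv$ is the $m$th service of its customer.

If $m\leq l$, he arrived during the run with word $(v_0,\dots,v_{l-m})$, and his route begins with the queues of $v_{l-m+1},\dots,v_l$. Conversely, the $m$th service of every such customer has word $\bv$. The run is an interval, so \eqref{eq:approx} and the induction hypothesis give $\Gamma_c$ times the first sum in \eqref{eq:pi}.

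If $m>l$, his own services $m-l,\dots,m$ lie in $v_0,\dots,v_l$. Split these customers according to their period of arrival $u$, and truncate as in Proposition \ref{prop:linear}. Then \eqref{eq:approx}, the relation $T_c(u)\approx\hat\rho_u\Gamma_c$ for visits, and \eqref{eq:residue} give $\Gamma_c$ times the second sum.
\end{proof}

Put $x_1=0$ and $x_{v+1}=x_v+\hat\rho_v$. For a word with last visit $v$, define
\[
x(\bv)=x_v+\sum_{\bv'\prec\bv}\pi(\bv').
\]
The intervals $[x(\bv),x(\bv)+\pi(\bv)]$ are nested as $\bv$ is extended to the left, and they shrink to a point. This point defines $x$ for a left-infinite word.

Let $\mathbf V$ be the random left-infinite word with last visit in $\{1,\dots,N\}$ whose queues are generated by \eqref{eq:block}. For any word $\bv$, let $\bv^m$ be its extension to the right by the queues $q_1,\dots,q_m$. Define
\[
X_m=x(\mathbf V^m),\qquad m=0,\dots,M.
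\]
By construction $X_0$ is uniform on $[0,1]$. We can now state the main result of this section.

\begin{theorem}\label{thm:HT}
Assume (i) and (ii). Let $\Gamma^*$ be Gamma distributed with shape $1+2r\delta/\sigma^2$ and rate $2\delta/\sigma^2$, independently of $\mathbf D=(X_1-X_0,\dots,X_M-X_{M-1})$. Let $\mathbf W^{(i)}$ be the vector of waiting times of the $i$th customer with route $\q$. For bounded Lipschitz $f$, along any sequence of loads and almost surely,
\[
\lim_{\rho\uparrow1}\limsup_{k\to\infty}\Big|\frac1k\sum_{i=1}^kf\big((1-\rho)\mathbf W^{(i)}\big)-\E[f(\Gamma^*\mathbf D)]\Big|=0.
\]
In the same sense, $1-\rho$ times the path time converges to $\Gamma^*(X_M-X_0)$. In particular, the scaled steady-state distributions, whenever they exist, converge weakly to these limits.
\end{theorem}
\begin{proof}
Fix $l$, and consider the words $\bv=(v_0,\dots,v_l)$ with $v_l\in\{1,\dots,N\}$. When speaking of cycle $c$, we shift all words by $(c-1)N$. If a customer with route $\q$ arrives during a service with word $\bv$, then his $m$th service has word $\bv^m$.

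For a given length and last visit $v$, the values of $\pi$ sum to $\hat\rho_v$. By Proposition \ref{prop:words}, the services whose ancestry reaches a switch-over too early to have a word of that length occupy scaled time $\approx0$. So do the switch-overs themselves. Adding up the preceding visits and runs, we find errors $e_c\approx0$ such that every epoch $t$ of a service with word $\bv^m$ satisfies
\[
|\eps(t-t_{c-1})-\Gamma_c\,x(\bv^m)|\leq\mu_l\Gamma_c+e_c,\qquad m=0,\dots,M.
\]
The $m$th waiting time starts in a service with word $\bv^{m-1}$ and ends at the beginning of one with word $\bv^m$. Hence
\[
\big|\eps W_m-\Gamma_c\big(x(\bv^m)-x(\bv^{m-1})\big)\big|\leq2\mu_l\Gamma_c+2e_c.
\]
Also $|X_m-x(\bv^m)|\leq\mu_l$ when $\mathbf V$ ends in $\bv$, an event of probability $\pi(\bv)$.

Let $\hat\lambda_\q=\hat\lambda\,\P(\text{route }\q)$. By \eqref{eq:approx} and Proposition \ref{prop:words}, $\eps$ times the number of customers with route $\q$ who arrive during the run $\bv$ is $\approx\hat\lambda_\q\pi(\bv)\Gamma_c$. For the whole cycle it is $\approx\hat\lambda_\q\Gamma_c$, so the arrivals outside these runs are negligible. Summing over the customers with route $\q$ who arrive in cycle $c$, we obtain
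\[
\Big|\eps\sum f(\eps\mathbf W)-\hat\lambda_\q\Gamma_c\,\bar f(\Gamma_c)\Big|\leq\mathrm{const}\cdot\Gamma_c\min\{1,\mu_l\Gamma_c+e_c\}+e_c',
\]
where $\bar f(y)=\E[f(y\mathbf D)]$, $e_c'\approx0$, and the constant does not depend on $l$. Average over $c$, and let $n\to\infty$, $\rho\uparrow1$ and $l\to\infty$, in this order. The right side vanishes by uniform integrability. By Proposition \ref{prop:gamma}, the average of $f$ over the customers of the first $n$ cycles is therefore
\[
\E[\Gamma\bar f(\Gamma)]/\E[\Gamma]+o(1)=\E[f(\Gamma^*\mathbf D)]+o(1).
\]
For fixed $\rho$ the number of these customers is asymptotically linear in $n$, so the same holds for the first $k$ customers. Finally, the distribution of a customer's own service times does not depend on $\rho$, so they vanish after scaling.
\end{proof}

\begin{remark}\label{rem:conj}
For Markovian routing, put $\hat\gamma_{i,k}=\hat\lambda_i+p_{k,i}/b_k$, where $\hat\lambda_i$ is the external arrival rate at $Q_i$ when $\rho=1$. Write out \eqref{eq:pi} for $(j_0,\dots,j_l,i)$. The term $m=1$ is $\hat\lambda_ib_i\pi(j_0,\dots,j_l)$, and the other terms are those of $\pi(j_0,\dots,j_l)$ multiplied by $p_{j_l,i}b_i/b_{j_l}$. Appending $i$ thus multiplies $\pi$ by $b_i\hat\gamma_{i,j_l}$. If $\mathbf V^{m-1}$ ends in visit $u$, and $i=q_m$ and $v=\nu_i(u)$, it follows that
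\[
X_m=x_v+\sum_{u'<u:\ \nu_i(u')=v}b_i\hat\gamma_{i,u'}\hat\rho_{u'}+b_i\hat\gamma_{i,u}(X_{m-1}-x_u).
\]
This is the fluid recursion of \cite[Section 3]{BMW17}. Proposition \ref{prop:gamma} and Theorem \ref{thm:HT} therefore prove the limits conjectured there for the workload, the cycle time and the path time.
\end{remark}

\section{Applicability of the model}\label{sec:examples}

\paragraph{Example 1: two queues in tandem.}
Let both queues be exhaustive, and let every route be $(1,2)$. We work out the term $u_0=1$ of Theorem \ref{thm:markov}, for which $u_1=1$ and $u_2=2$. Let $\widetilde{BP}$ be the LST of an $M/G/1$ busy period at $Q_1$. Solving \eqref{eq:beta} backwards gives
\begin{align*}
z_2&=\beta(2,2)=\B_2(\omega_2),&\beta(1,2)&=\widetilde{BP}(\omega_2),\\
\theta_0^+&=\omega_1+\lambda\big(1-\widetilde{BP}(\omega_2)\big),&z_1&=\beta(1,1)=\B_1(\theta_0^+)z_2.
\end{align*}
The term equals
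\[
\lambda H_1(\z,z_1)\,\Delta\B_1\big(\lambda(1-z_1),\theta_0^+\big)\,z_2\,\B_1(\theta_0^+-\omega_1+\xi_1)\,\B_2(\xi_2)\,\R_1(\omega_2).
\]
It displays two sources of dependence. Customers ahead of the tagged customer delay him at both queues, and each arrival during his first wait adds a busy period to his second.

\paragraph{Example 2: a queue with vacations.}
As a check on Theorem \ref{thm:general}, take one exhaustive queue, $K=1$ and $\xi_1=0$. Put $y_0=\omega>0$ and $y_{k+1}=\lambda(1-\widetilde S(y_k))$, so that $y_k\downarrow0$. There is one history for each $n$. It has $\theta_\ell^-=y_{n+1-\ell}$ and $\theta_\ell^+=y_{n-\ell}$ for $\ell\leq n$, and both $\Xi$ and the infinite product equal one. Since
\[
g_{\ell-1,\ell}=\frac{y_{n+1-\ell}-y_{n+2-\ell}}{y_{n-\ell}-y_{n+1-\ell}},\qquad\text{we get}\qquad\Lambda_n=\frac{\R_1(y_{n+1})-\R_1(y_n)}{y_0-y_1}.
\]
The series telescopes to the classical waiting-time transform \cite{FC},
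\[
\frac{(1-\rho)(1-\R_1(\omega))}{r\,(\omega-\lambda+\lambda\widetilde S(\omega))}.
\]

\paragraph{Example 3: a fixed route with rework.}
Take $N=2$ and the single route $(1,1,2)$, with three equal mean service times. The sequences $(1)$, $(1,1)$ and $(1,1,2)$ each have probability $\frac13$ in \eqref{eq:block}. Let $\pi_k=\pi(2,1,\dots,1)$, with $k$ ones. By \eqref{eq:pi},
\[
\pi_0=\tfrac13,\qquad\pi_1=\tfrac19,\qquad\pi_k=\tfrac13(\pi_{k-1}+\pi_{k-2}).
\]
For $k\geq2$, appending a 2 to any sequence with this ending multiplies $\pi$ by $\pi_{k-2}/(3\pi_k)$. On the corresponding interval, $X_3$ is therefore an affine function of $X_2$ with this slope. The slopes are $\frac34,\frac37,\frac{12}{19},\dots$. They are all different, because $\pi_k$ involves both characteristic roots $(1\pm\sqrt{13})/6$. Even this small network thus has a fluid map with infinitely many affine pieces, in contrast to Remark \ref{rem:conj}.

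\section{Discussion and further research}\label{sec:discussion}

\paragraph{Method.}
The difficulty with path times is that a visit contains services on both sides of the tagged customer. Proposition \ref{prop:fcfs} restores a branching structure by refining periods into slots. In heavy traffic the same ordering expresses positions within a visit in terms of ancestry, and \eqref{eq:block} is the distribution of the trail segment of one ancestor in Theorem \ref{thm:general}.

\paragraph{Applicability.}
Averaging the marginals of $\Psi_\q$ over routes and over the stages at $Q_i$ recovers the waiting-time distribution studied in \cite{BMW13}. Customer classes can be absorbed into the itinerary distribution. To obtain the path time of one class in Theorem \ref{thm:general}, replace $\widetilde S_\q$ in \eqref{eq:Xi} by the service-time transform of that class, since the tagged itinerary enters the proof nowhere else.

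\paragraph{Further research.}
For renewal arrivals we have obtained only the heavy-traffic limit, and no formula at a fixed load. We have not proved convergence of the moments of the scaled path time, nor treated heavy traffic with infinite variances. The number of histories in \eqref{eq:main} may grow exponentially with $n$, so its efficient evaluation at high loads also deserves study.

\end{document}
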